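\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{lemma}[proposition]{Lemma}

\def\Tr{{\rm Tr}\,}
\def\E{\mathbb E}
\def\cL{\mathcal L}
\def\cV{\mathcal V}
\def\eo{{\rm eo}}
\def\et{{\rm et}}

\begin{document}

\title[Eulerian orientations and Euler tours via spanning trees]{The enumeration of Eulerian orientations and Euler tours via spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pauling's estimate for the residual entropy of ice predicts the number of {\em Eulerian orientations} of a regular graph from its degree alone. Isaev, McKay and Zhang proposed a heuristic correction in terms of the number of {\em spanning trees}. We prove that, for every fixed even degree, their correction to the entropy is asymptotically equal to the true one as the girth tends to infinity. No expansion, symmetry or randomness is assumed, and the girth may grow arbitrarily slowly. We also show that the same correction, with the opposite sign, governs the number of {\em Euler tours}.
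\end{abstract}

\maketitle

\section{Introduction}
\label{sec.int}
Let $d\ge4$ be a fixed even integer, let $q=d-1$, and let $G=(V,E)$ be a $d$-regular graph on $n$ vertices. Loops and multiple edges are allowed and count as cycles of length one and two. A {\em transition system} $\pi$ of $G$ is a choice, at every vertex, of a pairing of the $d$ incident half-edges. It decomposes $E$ into closed trails.

\begin{notation}
We write $\langle\cdot\rangle$ for the average over all transition systems and $X(\pi)$ for the number of closed trails of $\pi$. We put
$$
b(G)=\log\langle 2^X\rangle\qquad\text{and, for connected $G$,}\qquad a(G)=-\log\Pr(X=1).
$$
Both quantities are nonnegative.
\end{notation}

\subsection{The motivation}
An orientation of $G$ is {\em Eulerian} if every vertex has indegree $d/2$. We denote the number of such orientations by $\eo(G)$. The quantity $n^{-1}\log\eo(G)$ is the {\em residual entropy} of the ice model on $G$. Pauling \cite{Pauling} treated the conditions at the vertices as independent, which leads to the estimate
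$$
\eo(G)\approx P_d^{\,n},\qquad P_d=2^{-d/2}\binom d{d/2}.
$$
Wick's theorem shows that the logarithmic error of this estimate is exactly $b(G)$ (see Section \ref{sec.wick}). The error is caused by the cycles of $G$. It is hard to evaluate because closed trails of all lengths contribute to it, including those which are far too long to be self-avoiding.

\subsection{Bounds on the error}
The classical bounds are due to Lieb and Wu, Schrijver, and Las Vergnas.

\begin{theorem}[\cite{LW,Sch,LV}]
\label{thm.old}
If $G$ has girth $g$, then $P_d^{\,n}\le\eo(G)\le 2^{dn/2g}P_d^{\,n}$.
\end{theorem}

Srimani, Verstra\"ete and Yang recently improved the lower bound. Let $w(\gamma)=q^{-|\gamma|}$ be the {\em weight} of a cycle or walk $\gamma$ of length $|\gamma|$.

\begin{theorem}[\cite{SVY}]
\label{thm.svy}
We have $\log(\eo(G)/P_d^{\,n})\ge q\log(1+1/q)\sum_\gamma w(\gamma)$, where the sum is over all cycles of $G$.
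\end{theorem}

Bencs, Borb\'enyi and Csikv\'ari \cite{BBC} proved that the residual entropy converges along Benjamini--Schramm convergent sequences. For growing degree see \cite{HIMZ} and the references there. None of these results determines the error asymptotically when the degree is fixed.

\subsection{Main contribution}
Let $\tau(G)$ be the number of spanning trees of a connected graph $G$. McKay \cite{McKay} showed that, as the girth grows, $\tau(G)^{1/n}$ tends to
$$
M_d=\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}.
$$

\begin{definition}
The {\em spanning tree deficit} of $G$ is $\Phi(G)=\log\left(M_d^{\,n}/\tau(G)\right)$.
\end{definition}

Isaev, McKay and Zhang \cite{IMZ} found a strong empirical correlation between $\eo(G)$ and $\tau(G)$. Their heuristic adds $\Phi(G)/2n$ to Pauling's value of the residual entropy. This leaves the question of whether $\Phi(G)/2$ is really the leading term of the error at fixed degree. We show that it is, for all graphs of large girth.

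\begin{theorem}
\label{thm.main1}
Fix an even $d\ge4$. Uniformly over all connected $d$-regular graphs $G$ of girth at least $g$, as $g\to\infty$,
$$
\eo(G)=P_d^{\,n}\left(\frac{M_d^{\,n}}{\tau(G)}\right)^{1/2+o(1)}.
$$
\end{theorem}

The deficit can be as small as $O(\log n)$ and, for each fixed $g$, as large as a constant multiple of $n$. The theorem determines the error with relative precision $o(1)$ throughout this range.

\subsection{Enumeration of Euler tours}
Let $\et(G)$ be the number of Euler tours of $G$, with neither a starting point nor a direction prescribed. Thus $\et(G)=((d-1)!!)^ne^{-a(G)}$. Our second result is proved together with the first.

\begin{theorem}
\label{thm.main2}
Under the hypotheses of Theorem \ref{thm.main1},
$$
\et(G)=((d-1)!!)^n\left(\frac{M_d^{\,n}}{\tau(G)}\right)^{-1/2+o(1)}.
$$
\end{theorem}

The two theorems say that $a$ and $b$ are both $(1/2+o(1))\Phi$. We bound $a+b$ from above by the BEST theorem. We then bound each of $a$ and $b$ from below by a renormalization argument, and the bounds meet.

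Section \ref{sec.wick} contains the exact identities. In Section \ref{sec.ihara} we express $\Phi$ through closed walks and reduce the problem to graphs whose girth is comparable to $\log(n/\Phi)$. The upper bound is proved in Section \ref{sec.upper}. The lower bounds and the two main theorems are proved in Section \ref{sec.lower}.

Throughout, $g$ is sufficiently large. The letters $c,C$ denote positive constants which depend only on $d$ and may change from line to line. Asymptotic notation refers to $g\to\infty$ and is uniform in the graph.

\section{Wick's theorem and transition systems}
\label{sec.wick}
We start with the circuit partition identity of \cite{LW}.

\begin{proposition}
\label{prop.wick}
$\eo(G)=P_d^{\,n}\,e^{b(G)}$.
\end{proposition}
\begin{proof}
Let $x_v$, $v\in V$, be independent standard Gaussian vectors in $\mathbb R^2$, and consider $\E\prod_{uv\in E}x_u\cdot x_v$. Wick's theorem expands it into pairings at the vertices. Each closed trail leaves one coordinate index free, so the expectation is $\sum_\pi2^{X(\pi)}$.

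In complex coordinates $x_u\cdot x_v=z_u\bar z_v+\bar z_uz_v$, where $\E z^j\bar z^k=\delta_{jk}\,j!$. Hence the expectation also equals $\eo(G)((d/2)!)^n$. Finally, $P_d=(d-1)!!/(d/2)!$.
\end{proof}

Both expressions count the {\em compatible pairs} $(\omega,\pi)$, in which the orientation $\omega$ directs each closed trail of $\pi$ consistently. In a uniform compatible pair, $\omega$ is a uniform Eulerian orientation, and $\pi$ has density $2^Xe^{-b}$ with respect to the uniform distribution.

\begin{definition}
Let $\emptyset\ne U\subset V$ and let $\sigma$ be a choice of pairings at the vertices outside $U$. Following $\sigma$ decomposes $E$ into closed trails which avoid $U$ and trails with both ends in $U$. The latter are the edges of a $d$-regular graph $G_\sigma$ on $U$. We let $k(\sigma)$ be the number of components of $G_\sigma$ plus the number of closed trails which avoid $U$.
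\end{definition}

\begin{proposition}
\label{prop.merge}
Let $G$ be connected. There is a choice $\sigma^*$ with $k(\sigma^*)=1$ which differs from $\sigma$ at no more than $k(\sigma)-1$ vertices, and
$$
\langle 2^X\mid\sigma\rangle=2^{k(\sigma)-1}e^{b(G_{\sigma^*})}.
$$
Moreover, $\Pr(X=1\mid\sigma)$ equals $e^{-a(G_\sigma)}$ if $k(\sigma)=1$, and is zero otherwise.
\end{proposition}
\begin{proof}
The objects counted by $k(\sigma)$ partition $E$. If $k(\sigma)\ge2$, then two of the parts meet at a vertex outside $U$. Exchange partners between a pair of the first part and a pair of the second. Both parts are Eulerian, so they merge into one. Whatever the pairings on $U$ are, $X$ drops by exactly one. We repeat this $k(\sigma)-1$ times. The last assertion is immediate.
\end{proof}

For an Eulerian orientation $\omega$ of a connected graph $G$, let $P_\omega$ be the doubly stochastic transition matrix of the random walk which follows $\omega$. Put
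$$
\Lambda(\omega)=-\log\Big(\frac1n\prod_{\nu\ne1}(1-\nu)\Big),
$$
where $\nu$ runs over the eigenvalues of $P_\omega$. We write $\E_\omega$ for the average over all Eulerian orientations.

\begin{proposition}
\label{prop.best}
If $G$ is connected, then $a(G)+b(G)\le\log d+\E_\omega\Lambda(\omega)$.
\end{proposition}
\begin{proof}
By the matrix-tree theorem, $\omega$ has $(d/2)^{n-1}e^{-\Lambda(\omega)}$ arborescences with a given root. By the BEST theorem \cite{AB}, the number of Euler tours directed by $\omega$ is $((d/2-1)!)^n$ times this number. Every Euler tour has two directions. Summing over $\omega$ and using Proposition \ref{prop.wick}, we get $d\,e^{-a-b}=\E_\omega e^{-\Lambda}$. Now apply Jensen's inequality.
\end{proof}

\section{Closed walks and the spanning tree deficit}
\label{sec.ihara}
\subsection{The Ihara function}
Let $G$ be simple. Let $w_t$ be the total weight of the rooted directed closed walks of length $t$ which are non-backtracking, also at the root. Put
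$$
H(T)=\sum_{t\le T}\frac{w_t}t,\qquad \ell(T)=\sum_{\text{cycles }\gamma,\ |\gamma|\le T}w(\gamma).
$$
For connected $G$, let $\lambda_2\le\dots\le\lambda_n$ be the nonzero eigenvalues of the Laplacian $L$. We replace the zero eigenvalue by $\lambda_1:=1/n$ and define
$$
N(s)=\sum_{i=1}^ne^{-s\lambda_i},\qquad
\cL(s)=\int_s^\infty N(y)\frac{dy}y=\sum_{i=1}^nE_1(s\lambda_i),
$$
where $E_1(x)=\int_x^\infty e^{-y}\,dy/y$. The next proposition splits $\Phi$ into a part due to short walks and a part due to small eigenvalues. Series of this kind were used in \cite{McKay,Lyons}.

\begin{proposition}
\label{prop.ihara}
Let $G$ be simple and connected.
\begin{enumerate}[(i)]
\item For $2\le T\le n$, with $R=C+Cne^{-cT}$,
$$H(T)+\cL(CT)-R\le\Phi\le H(T)+\cL(cT)+R.$$
\item For even $t$ we have $w_t\ge N(Ct)-Cne^{-ct}$.
\item Let $s\ge1$. Any $j$ terms of the sum $\cL(s)$ add up to at most $Cj\log(en/j)$. If $N(s)\le M\le n$, then $\cL(s)\le CM\log(en/M)$.
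\end{enumerate}
\end{proposition}
\begin{proof}
Let $B$ be the non-backtracking matrix divided by $q$, so that $w_t=\Tr B^t$. The Ihara--Bass formula \cite{Bass} reads
$$
\det(I-zB)=(1-z^2/q^2)^{|E|-n}\prod_\theta\left(1-\theta z/q+z^2/q\right),
$$
where $\theta$ runs over the adjacency eigenvalues. Divide by $1-z$, let $z\to1$ and use the matrix-tree theorem. This gives
$$
\Phi=\log((d-2)n)+\sum_{t\ge1}\frac{w_t-1}t
=H(T)+\log\frac nT+O(1)+\sum_{\mu\ne1}\sum_{t>T}\frac{\mu^t}t,
$$
where $\mu$ runs over the eigenvalues of $B$.

The eigenvalues with $|\mu|\le q^{-1/2}$ contribute $O(ne^{-cT})$. The others are real, and there is one for each $\theta$ with $|\theta|>2\sqrt q$. A positive one satisfies $(1-\mu)(q\mu-1)=\lambda\mu$ with $\lambda=d-\theta$, and hence $e^{-C\lambda}\le\mu\le e^{-c\lambda}$. Its contribution therefore lies between $E_1(CT\lambda)$ and $E_1(cT\lambda)$. Up to $O(1)$, the same bounds with $\lambda=\lambda_1$ hold for $\log(n/T)$. The terms of $\cL(CT)$ with $\lambda_i\ge d-2\sqrt q$ add up to $O(ne^{-cT})$. A negative $\mu$ contributes a nonnegative amount when $T$ is odd and a nonpositive amount when $T$ is even. Passing to $T+1$ or $T-1$ if necessary, we obtain (i). The same description of the spectrum gives (ii).

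For $i\ge2$, cut a spanning tree into fewer than $i$ subtrees, each with at most $Cn/i$ vertices. A tree on $m$ vertices has spectral gap at least $m^{-2}$, so the min--max principle gives $\lambda_i\ge c(i/n)^2$. This also holds for $i=1$. Since $E_1(x)\le1+\log^+(1/x)$, the first claim of (iii) follows. For the second claim, at most $eN(s)$ indices satisfy $s\lambda_i<1$, and $E_1(x)\le e^{-x}$ for $x\ge1$.
\end{proof}

\subsection{Consequences of large girth}
Put
$$p=2^{-g/9},\qquad\rho=2^{-g/11}.$$
If the girth exceeds $g/2$, then two vertices are joined by at most one non-backtracking walk of length $r_0=\lfloor g/4\rfloor$. So the last $r_0$ steps of a walk with a prescribed end are determined by its earlier steps. This gives the following {\em endpoint bound}: for $t\ge r_0$, the non-backtracking walks of length $t$ from $u$ to $v$ have total weight at most $p$, and $P_\omega^t(u,v)\le p$. For $u=v$ both bounds hold for all $t\ge1$.

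Let $f_1,\dots,f_n$ be orthonormal eigenvectors of $L$, with $f_1$ constant.

\begin{proposition}
\label{prop.girth}
Let $G$ be connected of girth at least $g$.
\begin{enumerate}[(i)]
\item For every vertex $v$ we have $\sum_{\lambda_i\le1/g}f_i(v)^2\le\rho$.
\item $\frac12\log n\le\Phi\le2^{-g/12}n$.
\item $H(T)+\cL(CT)\le2\Phi$ whenever $C\log(n/\Phi)\le T\le n$.
\item $2\ell(T)\le H(T)\le2(1+T^2p)\ell(T)$. The cycles of length at most $T$ which have a chord have total weight at most $qT^2p\,\ell(T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $n\ge2^{g/2}$. At time $g-1$ the lazy walk $I-L/2d$ has the same return probability as on the $d$-regular tree. This probability is at most $(1/2+\sqrt q/d)^{g-1}\le0.934^{g-1}$, which gives (i).

By (i) we have $N(cg^3)\le3\rho n$, and by the endpoint bound $w_t\le pn$. Proposition \ref{prop.ihara} with $T=g^3$ gives the upper bound in (ii). For the lower bound take $T=\lceil C\log n\rceil$ and keep only the term $i=1$ of $\cL$. Now $R\le\Phi$ in the range of (iii), which proves (iii).

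A closed non-backtracking walk which is not a cycle can be rotated so that it consists of a cycle, traversed from one of its vertices $u$, followed by a non-backtracking walk from $u$ to $u$. The endpoint bound gives the first claim of (iv). A cycle with a chord arises from a shorter cycle by replacing one edge by a path of length at least $g-1$. This gives the second claim.
\end{proof}

\begin{definition}
A connected $d$-regular graph is {\em $g$-tight} if its girth is at least $g$ and $\Phi\ge d^{-2g}n$.
\end{definition}

For a $g$-tight graph we have $\cL(Cg)\le2\Phi$. Since $N$ is decreasing,
\begin{equation}
\label{eq.N}
N(s)\le\frac{2\Phi}{\log(s/Cg)}\qquad(s>Cg).
\end{equation}
Hence $\cL(cT)-\cL(CT)=o(\Phi)$ if $T/g\to\infty$, and Proposition \ref{prop.ihara} yields
\begin{equation}
\label{eq.split}
\Phi=H(T)+\cL(T)+o(\Phi)\qquad(T/g\to\infty,\ T\le n).
\end{equation}

\subsection{Reduction to tight graphs}
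We remove vertices one at a time by pairing their edges, as in \cite{Sch,SVY}. Each vertex is chosen so that $\Phi$ hardly changes.

\begin{proposition}
\label{prop.tight}
Let $h$ be one of the functions $b$ and $-a$, and let $|\alpha|\le2$. If $h\le\alpha\Phi$ for all $g$-tight graphs, then $h\le(\alpha+2^{-g/24})\Phi$ for all connected $d$-regular graphs of girth at least $g$. Likewise, $h\ge\alpha\Phi$ for the former implies $h\ge(\alpha-2^{-g/24})\Phi$ for the latter.
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}
\label{lem.vertex}
Let $G$ be connected of girth at least $g$, and suppose that $u=\Phi/n<d^{-2g}$. There is a vertex $v$ such that $G_\sigma$ is connected of girth at least $g$ for every pairing $\sigma$ at $v$. Moreover, $\xi_\sigma=\Phi(G_\sigma)-\Phi(G)$ satisfies
$$|\xi_\sigma|\le u^{9/10},\qquad|\E_\sigma\xi_\sigma|\le u^{9/5}.$$
\end{lemma}
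\begin{proof}
Let $T$ be a sufficiently large constant multiple of $\log(1/u)$, rounded to an integer. By Proposition \ref{prop.girth}(iii), $H(T+2)\le2\Phi$ and $N(T/2d)\le C\Phi$.

Let $\beta_v$ be the total weight of the nontrivial non-backtracking walks from $v$ to $v$ of length at most $T+2$. Such a walk consists of a walk counted by some $w_t$ and a tail traversed twice. There are at most $q^j$ tails of length $j$, each contributing a factor $q^{-2j}$. Hence $\sum_v\beta_v\le CT\Phi$.

Put $Q=I-L/2d$ and let $\chi_e$ be the signed incidence vector of an edge $e$. The matrix $L^+Q^T$ is positive semidefinite, and
$$\sum_e\chi_e^{\top}L^+Q^T\chi_e=\sum_{i\ge2}(1-\lambda_i/2d)^T\le C\Phi.$$
At most $gq^gH(g)\le n/2$ vertices lie on cycles of length at most $g$. So we can choose $v$ on no such cycle, with $\beta_v\le CTu$ and with $\chi_e^{\top}L^+Q^T\chi_e\le Cu$ for all edges $e$ at $v$. Then every $G_\sigma$ has girth at least $g$.

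Give each $\chi_e$, $e\ni v$, the entry $+1$ at $v$, and consider the $d\times d$ matrix $Y=(\chi_e^\top L^+\chi_{e'})$. It satisfies $Y\mathbf 1=\mathbf 1$. On vectors of sum zero,
$$L^+=\frac1{2d}\sum_{t<T}Q^t+L^+Q^T.$$
Lift the star of $v$ to the universal covering tree. For $x,y$ in the star and $t<T$, the entry $Q^t(x,y)$ exceeds the corresponding entry for the tree by at most $q^2\beta_v$. Indeed, a further lift of $y$ at distance $j$ from the lift of $x$ is reached with probability at most $q^{-j}$, and distinct lifts give distinct walks counted by $\beta_v$, of length at most $j+2$.

The Green function of the tree is $q^{1-{\rm dist}(x,y)}/(d(d-2))$, and its series converges exponentially. It gives the value $2/d$ on the diagonal of $Y$ and $(d-2)/(dq)$ off the diagonal. Therefore, on $\mathbf 1^\perp$,
$$Y=q^{-1}I+\Xi,\qquad\|\Xi\|\le CT^2u.$$

Regard $\sigma$ as a $d\times d$ permutation matrix and put $y=d^{-1}\sum_{e\ni v}\chi_e$. The matrix
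$$
L-\sum_{e\ni v}\chi_e\chi_e^\top+\sum_{\{e,e'\}\in\sigma}(\chi_e-\chi_{e'})(\chi_e-\chi_{e'})^\top+yy^\top
$$
has diagonal entry $1$ at $v$, and its Schur complement at $v$ is the Laplacian of $G_\sigma$. The matrix determinant lemma gives
$$\tau(G_\sigma)/\tau(G)=d^{-1}\det\nolimits_{\mathbf 1^\perp}(I-\sigma Y).$$
For $\Xi=0$ the right side is $d^{-1}(1-1/q)^{d/2-1}(1+1/q)^{d/2}=1/M_d$. Thus $G_\sigma$ is connected, and
$$
\xi_\sigma=-\log\det\nolimits_{\mathbf 1^\perp}\Big(I-\frac{\sigma+q^{-1}I}{1-q^{-2}}\,\Xi\Big).
$$
On $\mathbf 1^\perp$ we have $\E\sigma=-q^{-1}I$, so the term linear in $\Xi$ has mean zero. Hence $\xi_\sigma=O(T^2u)$ and $\E\xi_\sigma=O(T^4u^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.tight}]
Put $\eta=2^{-g/24}$, so that $\sqrt{\Phi/n}\le\eta$. We show by induction on $n$ that
$$h(G)\le\psi(\Phi,n):=(\alpha+\eta)\Phi-\Phi^{3/2}n^{-1/2}.$$
For $g$-tight graphs this follows from the hypothesis. Otherwise take $v$ from Lemma \ref{lem.vertex}. Then $e^{h(G)}=\E_\sigma e^{h(G_\sigma)}$. The function $\psi$ is concave, so
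$$
h(G_\sigma)\le\psi(\Phi+\xi_\sigma,n-1)\le\psi(\Phi,n)+\psi_\Phi\,\xi_\sigma-\tfrac12u^{3/2},
$$
where the partial derivative satisfies $|\psi_\Phi|\le3$. Since $\E e^{\psi_\Phi\xi_\sigma}\le\exp(Cu^{9/5})$, the induction step follows. For the lower bound use the convex function $(\alpha-\eta)\Phi+\Phi^{3/2}n^{-1/2}$ and the inequality $h(G)\ge\E_\sigma h(G_\sigma)$.
\end{proof}

\section{Counting directed cycles (the upper bound)}
\label{sec.upper}
The aim of this section is the following bound.

\begin{theorem}
\label{thm.upper}
For $g$-tight graphs, $a+b\le(1+o(1))\Phi$.
\end{theorem}

Put $T=\lfloor g^{9/8}\rfloor$ and $r=\lfloor\sqrt g\rfloor$. Define
$$W(\omega)=\sum_\gamma(2/d)^{|\gamma|},$$
where the sum is over the directed cycles of $\omega$ of length at most $T$. We first show that longer walks can be controlled for every orientation.

\begin{proposition}
\label{prop.lambda}
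If $G$ is connected of girth at least $3g/4$, then for every $\omega$,
$$\Lambda(\omega)\le(1+T^2p)W(\omega)+\cL(T/4d)+C.$$
\end{proposition}
\begin{proof}
Write $P=P_\omega$ and $D=(I+P)/2$. Then
$$
\Lambda=\log(2n)-n\log2+\sum_{t\ge1}\frac{\Tr D^t-1}t.
$$
We have $\sum_{t\ge1}2^{-t}/t=\log2$ and $\sum_{t\ge k}\binom tk2^{-t}/t=1/k$ for $k\ge1$. Therefore
$$\sum_{t\le T}\frac{\Tr D^t}t\le n\log2+\sum_{k\le T}\frac{\Tr P^k}k.$$
As in Proposition \ref{prop.girth}(iv), the last sum is at most $(1+T^2p)W$.

Since $P^\top P\preceq I$, we have $D^\top D\preceq(2I+P+P^\top)/4=I-L/2d$. By Weyl's majorant theorem \cite{Bhatia}, the sum of the $t$-th powers of the moduli of the eigenvalues of a matrix is at most the corresponding sum for its singular values. Applied to $D$ on $\mathbf 1^\perp$, it gives
$$|\Tr D^t-1|\le\sum_{i\ge2}e^{-t\lambda_i/4d}.$$
So the terms with $t>T$ contribute at most $\sum_{i\ge2}E_1(T\lambda_i/4d)$. Finally, $\log(2n)-\sum_{t\le T}1/t\le E_1(T\lambda_1/4d)+C$.
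\end{proof}

It remains to estimate $\E_\omega W$. The probability that given cycles are directed involves the graph which is left after their removal.

\begin{definition}
Let $G$ have girth at least $3g/4$; it need not be connected. Choose any number of cycles of length at most $T$ at pairwise distances greater than $r$, and let $Z$ be the set of their vertices. Choose pairings $\sigma$ on $Z$ which make these cycles closed trails. We call $G_\sigma$ a {\em reduction} of $G$, and we denote by $\beta(G)$ the maximum of $b$ over all reductions.
\end{definition}

\begin{lemma}
\label{lem.red}
In a reduction no closed trail other than the chosen cycles lies within $Z$. The girth of $G_\sigma$ is at least $1-3g^{-3/8}$ times that of $G$. For $s=O(T)$,
$$H_{G_\sigma}(s)\le e^{o(g)}H_G(2s).$$
\end{lemma}
\begin{proof}
Consider a closed non-backtracking walk of $G$ which uses no edge of the chosen cycles. Any $r$ consecutive vertices of it form a path, and this path meets at most one chosen cycle. By the girth assumption, two meeting points are at distance at least $g/2$ along that cycle. So there are at most $2T/g$ of them. Hence the walk spends a fraction at most $3g^{-3/8}$ of its time in $Z$. This gives the first two claims.

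A walk counted by $w_t(G_\sigma)$ corresponds injectively to such a walk of $G$, of length at most $t+6g^{-3/8}t$. For $t=O(T)$ the two weights differ by a factor $\exp O(g^{3/4})$.
\end{proof}

The next proof takes high moments over disjoint configurations, in the manner of Erd\H os and Tetali \cite{ET}.

\begin{lemma}
\label{lem.W}
Let $G$ have girth at least $3g/4$ and put $\kappa=2^{-g/10}$. For every integer $k\ge1$,
$$\E_\omega W\le2\ell(T)\,e^{\beta(G)/k}+k\kappa.$$
\end{lemma}
\begin{proof}
Fix $\omega$. The directed cycles within distance $r$ of a given cycle of length at most $T$ contribute at most $Td^{r+1}\cdot Tp\le\kappa$ to $W$. Choosing cycles one after another, we obtain
$$
(W-k\kappa)_+^k\le\sum_{(\gamma_1,\dots,\gamma_k)}\mathbf 1[\text{all $\gamma_i$ are directed}]\prod_i(2/d)^{|\gamma_i|}.
$$
The sum is over the $k$-tuples of cycles of length at most $T$ at pairwise distances greater than $r$.

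The expectation of a summand is the probability that all $\gamma_i$ are closed trails of $\pi$ in a uniform compatible pair $(\omega,\pi)$. It equals
$$
e^{-b(G)}\,\langle2^{X-k}\mid\text{all $\gamma_i$ are closed trails}\rangle\prod_i2w(\gamma_i)\le e^{\beta(G)}\prod_i2w(\gamma_i).
$$
Thus $\E_\omega(W-k\kappa)_+^k\le e^{\beta(G)}(2\ell(T))^k$, and Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.upper}]
We first need a crude bound on $\beta(G)$. Let $G'$ have at most $n$ vertices and girth at least $3g/4$. For each component, with $n'$ vertices, Proposition \ref{prop.ihara}(iii) and (ii) give
$$
\cL(T/4d)+C\le Cg\left(N(T/4d)+d^{-3g}n'\right)\le Cg\left(TH(T)+d^{-3g}n'\right).
$$
Here we used $N(T/4d)\ge1/2$. Apply Propositions \ref{prop.best} and \ref{prop.lambda} to each component, and Lemma \ref{lem.W} with $k=\lceil\beta(G')\rceil$ to $G'$. We get
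$$
b(G')\le Cg^3\left(H_{G'}(T)+d^{-3g}n\right)+2\kappa\,\beta(G').
$$
Fix $j=j(d)$ with $(2\kappa)^j\le d^{-3g}$. Starting from a reduction of $G$, iterate this inequality $j$ times, and finish with the trivial bound $b\le dn$. By Lemma \ref{lem.red}, all graphs which occur have girth at least $3g/4$, and
$$
\beta(G)\le e^{o(g)}\left(H_G(2^jT)+d^{-3g}n\right)\le e^{o(g)}\Phi.
$$

Now apply Lemma \ref{lem.W} to $G$ with $k=\lceil g\beta(G)\rceil$. It gives $\E_\omega W\le H(T)+o(\Phi)$. The theorem follows from Propositions \ref{prop.best} and \ref{prop.lambda}, together with (\ref{eq.N}) and (\ref{eq.split}).
\end{proof}

\section{Counting closed trails (Proof of Theorems \ref{thm.main1} and \ref{thm.main2})}
\label{sec.lower}
In this section $h$ is one of the functions $a$ and $b$. We call $\alpha\in[0,1/2]$ {\em admissible} if there is $g_0\ge3$ such that $h\ge\alpha\Phi$ for all connected $d$-regular graphs of girth at least $g_0$. Clearly $0$ is admissible. Constants implicit in the asymptotic notation may now depend on $g_0$.

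\begin{theorem}
\label{thm.step}
There is $c_0\in(0,1)$, depending only on $d$, with the following property. If $\alpha$ is admissible, then $g$-tight graphs satisfy
$$h\ge\left(\alpha+c_0\left(\tfrac12-\alpha\right)-o(1)\right)\Phi.$$
\end{theorem}

Fix an admissible $\alpha$ and a $g$-tight graph $G$, and put $K=\lceil2^{g/200}\rceil$. We will expose the pairings outside a set $U$ of density about $1/K$. The trails which close during the exposure account for the short walks in (\ref{eq.split}). The small eigenvalues will be shown to survive in the graph on $U$.

\subsection{The energy of trails}
Let $\cV$ be the span of $f_1,\dots,f_J$, where $J$ is the number of indices $i$ with $\lambda_i\le1/K$. By (\ref{eq.N}),
$$J\le eN(K)\le C\Phi/g.$$
Define $F(v)=(f_i(v)/\sqrt{\lambda_i})_{2\le i\le J}$. The {\em energy} of a walk from $x$ to $y$ is $|F(x)-F(y)|^2$. The edges of $G$ have total energy $J-1$. An edge is {\em heavy} if its energy exceeds $K^{-9}$, so there are at most $JK^9$ heavy edges.

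A {\em segment} of $\pi$ is a sequence of distinct consecutive edges on one of its closed trails. It is {\em light} if it contains no heavy edge.

\begin{definition}
A transition system is {\em good} if every family of edge-disjoint light segments of length at most $K^2$ has total energy at most $Cg^2\Phi$, for a suitable fixed constant $C$.
\end{definition}

\begin{lemma}
\label{lem.good}
$\Pr(\pi\text{ is not good})\le K^2e^{-g^2\Phi}$.
\end{lemma}
\begin{proof}
For $t\le K^2$ let $S_t$ be the total energy of the directed light segments of length $t$. We first show that $\langle S_t\rangle\le Ct\Phi$.

Let $v_0,v_1,\dots$ be the stationary non-backtracking random walk. Let $f$ be a unit eigenvector with eigenvalue $\lambda$, and put $D_j=f(v_j)-f(v_{j-1})$. Then $\E D_j^2=2\lambda/(dn)$, and the variables
$$D_{j+1}-\frac{D_j-\lambda f(v_j)}q$$
are martingale differences. Summing over $j$, we obtain
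$$n\,\E(f(v_t)-f(v_0))^2\le C(t\lambda+t^2\lambda^2).$$
The left side is also at most $4$, so it is at most $Ct\lambda$. A path without repeated vertices has the same probability for $\pi$ as for this walk. Such segments therefore contribute at most $CtJ$ to $\langle S_t\rangle$.

The energy of any other segment is at most $t$ times the sum of the energies of its edges. Prescribe an edge and its position in a segment of length $t$. By the endpoint bound, applied forwards or backwards from that edge, the segment repeats a vertex with probability at most $(t+1)^2p$. These segments thus contribute at most $Ct^4pJ\le J$.

A light segment of length $t$ has energy at most $t^2K^{-9}$, and it meets at most $d(t+1)^2$ directed segments of length $t$. So the light segments which it meets contribute at most $4d/K$ to $S_t$. Vertex-disjoint walks are segments of $\pi$ independently. Counting disjoint $k$-tuples as in Lemma \ref{lem.W}, we get
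$$\langle(S_t-4dk/K)_+^k\rangle\le\langle S_t\rangle^k.$$
Take $k=\lceil g^2\Phi\rceil$. By Markov's inequality, with probability at least $1-K^2e^{-g^2\Phi}$ we have $S_t\le Ct\Phi$ for all $t\le K^2$.

Assume that this holds, and identify a light segment of length at most $K^2$ with an interval of integers. For any shift of the dyadic grid, this interval is a disjoint union of at most $g$ dyadic intervals. For a uniform shift, a given subinterval of length $2^j$ is dyadic with probability $2^{-j}$. By the Cauchy--Schwarz inequality, an edge-disjoint family has total energy at most
$$g\sum_{2^j\le K^2}2^{-j}S_{2^j}\le Cg^2\Phi.\qedhere$$
\end{proof}

\subsection{Survival of the small eigenvalues}
Let $U_0$ contain each vertex independently with probability $1/K$. Let $U$ be the union of $U_0$ and the endvertices of all heavy edges.

\begin{definition}
\label{def.adapt}
The set $U$ is {\em adapted} to $\pi$ if the following conditions hold.
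\begin{enumerate}[(i)]
\item $|U|\ge n/2K$.
\item The quadratic form $K\sum_{u\in U}f(u)^2$ on $\cV$ has at most $\Phi/g^2$ eigenvalues below $1/2$.
\item There are at most $\Phi/g^2$ edge-disjoint segments of $\pi$ of length $K^2$ with no interior vertex in $U$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem.adapt}
Fix $\pi$ and a set $Z$ of at most $K\Phi$ vertices. Conditionally on $U_0\cap Z=\emptyset$, the set $U$ is adapted to $\pi$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
We may realize the conditional distribution as $U_0\setminus Z$. By Proposition \ref{prop.girth}(ii) we have $|Z|=o(n)$, so (i) holds with high probability.

Put $x_u=(f_i(u))_{i\le J}$. Then $\sum_ux_ux_u^\top=I$ and $|x_u|^2\le\rho$. The expected squared Hilbert--Schmidt distance of $K\sum_{u\in U_0}x_ux_u^\top$ from $I$ is at most $K\rho J$. With high probability this matrix therefore has at most $gK\rho J$ eigenvalues below $3/4$. Deleting $Z$ subtracts a positive semidefinite matrix of trace at most $K^2\rho\Phi$, which has at most $4K^2\rho\Phi$ eigenvalues above $1/4$. This gives (ii).

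Among edge-disjoint segments of length $K^2$, at most $2d\Phi/K$ spend half of their interior visits in $Z$. Every other segment has at least $(K^2-1)/d$ distinct interior vertices outside $Z$. The expected number of these segments with no interior vertex in $U$ is at most $dn\,e^{-K/2d}=o(\Phi/g^2)$. This gives (iii).
\end{proof}

\begin{proposition}
\label{prop.survive}
Let $\pi$ be good, let $U$ be adapted to $\pi$, and let $\sigma$ be the restriction of $\pi$ to $V\setminus U$. If $k(\sigma)\le g\Phi$, then
$$h(G_{\sigma^*})\ge\alpha\cL(K)-o(\Phi).$$
\end{proposition}
\begin{proof}
Since $\cL(K)\le2\Phi$, we may assume that $h(G_{\sigma^*})\le\Phi$.

We first remove the short cycles of $G_{\sigma^*}$. Suppose that the current graph has a cycle of length less than $g_0$, and choose random pairings at its vertices. With probability at least $q^{-g_0}$ the cycle becomes a closed trail. By Proposition \ref{prop.merge}, some choice of these pairings leaves a connected graph and no closed trail, and lowers $h$ by at least $\log(1+q^{-g_0})$. We make such a choice and repeat. As $h\ge0$, the process stops after removing $O(\Phi)$ vertices, which is $o(|U|)$.

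We arrive at a connected graph $G'$ of girth at least $g_0$, on a set $U'\subset U$ with $|U\setminus U'|\le g\Phi$ and $|U'|\ge n/4K$. It satisfies
$$h(G_{\sigma^*})\ge h(G')\ge\alpha\Phi(G').$$

Next we compare Dirichlet forms. Cut the closed trails of $\pi$ into {\em pieces} at all visits to $U$ and to the vertices where $\sigma^*$ differs from $\sigma$. Each heavy edge is a piece by itself. At most $\Phi/g^2$ pieces are longer than $K^2$, and the remaining pieces have total energy at most $Cg^2\Phi$. The edges of $G'$ are concatenations of pieces, with at most $dg\Phi$ junctions altogether.

Call an edge of $G'$ {\em exceptional} if it contains a piece longer than $K^2$ or more than $g^3$ junctions. There are at most $C\Phi/g^2$ exceptional edges. By the Cauchy--Schwarz inequality, the other edges have total energy at most $Cg^5\Phi$. This total is the trace of their Dirichlet form in the basis $(f_i/\sqrt{\lambda_i})_{2\le i\le J}$. So at most $C\Phi/g^2$ eigenvalues of that form exceed $g^7$. We discard the corresponding directions, and we impose $f(x)=f(y)$ for each exceptional edge $xy$.

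For the norm we use Definition \ref{def.adapt}(ii). Passing from $U$ to $U'$ subtracts a form of trace at most $K\rho g\Phi$. Altogether we obtain a subspace of $\cV$ of codimension $j\le C\Phi/g^2$ on which
$$
\sum_{xy\in E(G')}(f(x)-f(y))^2\le g^7f^\top Lf,\qquad\sum_{u\in U'}f(u)^2\ge\frac{|f|^2}{4K}.
$$
The min--max principle gives
$$\lambda_{i-j}(G')\le4g^7K\lambda_i\qquad(j+2\le i\le J).$$
Also $\lambda_1(G')\le4K\lambda_1$.

Apply Proposition \ref{prop.ihara}(i) to $G'$ with $T=g^2$. With $s=Cg^9K$ we get
$$
\Phi(G')\ge\cL(s)-\sum_{i=2}^{j+1}E_1(s\lambda_i)-\sum_{i>J}E_1(s\lambda_i)-o(\Phi).
$$
The first sum is $O(\Phi/g)$ by Proposition \ref{prop.ihara}(iii), and the second is at most $N(K)=O(\Phi/g)$. Finally,
$$\cL(K)-\cL(s)\le N(K)\log(Cg^9)=o(\Phi).\qedhere$$
\end{proof}

\subsection{Short trails}
We use Suen's inequality in the form given by Janson \cite{Janson}. Let $A_i$ be events, each determined by a subset of a family of independent random variables. Write $i\sim j$ if $i\ne j$ and the two subsets intersect. Then
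\begin{equation}
\label{eq.suen}
\Pr(\text{no $A_i$ occurs})\le\exp\Big(-\sum_i\Pr(A_i)+e^{2\delta}\sum_{\{i,j\}:\,i\sim j}\Pr(A_i\cap A_j)\Big),
\end{equation}
where $\delta=\max_i\sum_{j\sim i}\Pr(A_j)$.

\begin{proof}[Proof of Theorem \ref{thm.step}]
Put $K_1=\lfloor K/g\rfloor$ and $H=H(K_1)$. By (\ref{eq.N}) and (\ref{eq.split}),
\begin{equation}
\label{eq.HL}
\Phi=H+\cL(K)+o(\Phi).
\end{equation}
Proposition \ref{prop.ihara}(iii) gives $\cL(K)\le Cg(N(K)+\Phi/g^2)$. Part (ii), summed over the even $t\in[g^2,K_1]$, gives $H\ge cgN(K)-o(\Phi)$. Hence
\begin{equation}
\label{eq.c0}
H\ge c_0\Phi
\end{equation}
for some $c_0\in(0,1)$ depending only on $d$.

Let $\Gamma$ be the set of chordless cycles of length at most $K_1$ which contain no endvertex of a heavy edge, and let $m$ be their total weight. The cycles of length at most $K$ through a given vertex have total weight at most $Kp$. So those which meet a heavy edge have weight at most $2JK^{10}p=o(\Phi)$, and Proposition \ref{prop.girth}(iv) gives $m=H/2+o(\Phi)$. By (\ref{eq.HL}) and (\ref{eq.c0}) it suffices to prove
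\begin{equation}
\label{eq.goal}
h(G)\ge m+\alpha\cL(K)-o(\Phi).
\end{equation}

\smallskip
{\bf The case $h=a$.} Let $A_\gamma$ be the event that $\gamma\in\Gamma$ is a closed trail of $\pi$. It has probability $w(\gamma)$, and in (\ref{eq.suen}) we have $\delta\le K^2p$.

Conditionally on $A_\gamma$, the probability of $A_{\gamma'}$ is a product of transition probabilities of the non-backtracking walk on $G-E(\gamma)$. As $\gamma$ is chordless, at least every second step of this walk has $q$ choices. The walk therefore returns to its starting vertex at a given time with probability at most $q^{-\lfloor r_0/2\rfloor}\le p$. It follows that
$$\sum_{\gamma'\sim\gamma}\Pr(A_{\gamma'}\mid A_\gamma)\le dK^2p=o(1).$$

Call $U$ {\em thin} if the cycles of $\Gamma$ which meet $U$ have total weight at most $\Phi/\sqrt g$. The expectation of this weight is at most $m/g$, so $U$ is thin with probability $1-o(1)$. For a fixed thin $U$, inequality (\ref{eq.suen}) applied to the cycles of $\Gamma$ avoiding $U$ gives
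$$\Pr(k(\sigma)=1)\le e^{-m+o(\Phi)}.$$
For each $\pi$, the set $U$ is thin and adapted to $\pi$ with probability at least $1/2$. By Lemma \ref{lem.good},
$$
\Pr(X=1)\le K^2e^{-g^2\Phi}+2\Pr(X=1,\ \pi\text{ good},\ U\text{ thin and adapted}).
$$
In the last probability we condition on $U$ and $\sigma$. Only those pairs $(U,\sigma)$ contribute for which $U$ is thin, $k(\sigma)=1$, and Proposition \ref{prop.survive} applies. For these, $\Pr(X=1\mid\sigma)\le e^{-\alpha\cL(K)+o(\Phi)}$. This proves (\ref{eq.goal}).

\smallskip
{\bf The case $h=b$.} Put $j=\lfloor m\rfloor$, so that $c\Phi\le j\le\Phi$. Let $R(\pi)$ be the number of sets of $j$ vertex-disjoint cycles of $\Gamma$ which are all closed trails of $\pi$. Let $R_U(\pi)$ count those sets which avoid $U$; it depends only on $U$ and $\sigma$. Choosing the cycles one after another, we get
$$
\langle R\rangle\ge\frac{(m-jK^2p)^j}{j!}=e^{m-o(\Phi)}.
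$$
We always have $R\le\binom{dn}j\le e^{Cg\Phi}$. By Lemma \ref{lem.good}, the same lower bound therefore holds for $\langle R\cdot\mathbf 1[\pi\text{ good}]\rangle$.

A set counted by $R$ covers at most $jK_1\le K\Phi$ vertices, and $U$ avoids them with probability at least $e^{-2j/g}$. Lemma \ref{lem.adapt} now gives
\begin{equation}
\label{eq.plant}
\E_U\langle R_U\cdot\mathbf 1[\pi\text{ good},\ U\text{ adapted}]\rangle\ge e^{m-o(\Phi)}.
\end{equation}

Let $\pi$ be good and $U$ adapted to it. We claim that
$$
\langle2^X\mid\sigma\rangle=2^{k(\sigma)-1}e^{b(G_{\sigma^*})}\ge R_U\,e^{\alpha\cL(K)-o(\Phi)}.
$$
Note that $R_U\le\binom{k(\sigma)-1}j$. If $k(\sigma)\le g\Phi$, the claim follows from Proposition \ref{prop.survive}. If $k(\sigma)>g\Phi$, then $2^{k(\sigma)-1}\ge e^{\Phi}\binom{k(\sigma)-1}j$, which suffices because $\alpha\cL(K)\le\Phi$. Averaging over $U$ and $\pi$ and using (\ref{eq.plant}), we obtain (\ref{eq.goal}).
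\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.main1} and \ref{thm.main2}]
Let $\alpha<1/2$ be admissible for $h\in\{a,b\}$. By Theorem \ref{thm.step} and Proposition \ref{prop.tight}, so is $\alpha+\frac12c_0(\frac12-\alpha)$. Starting from $\alpha=0$, we reach admissible values arbitrarily close to $1/2$. Hence both $a$ and $b$ are at least $(1/2-o(1))\Phi$.

By Theorem \ref{thm.upper}, both equal $(1/2+o(1))\Phi$ for $g$-tight graphs. Proposition \ref{prop.tight} extends this to all connected $d$-regular graphs of girth at least $g$. It remains to recall that $\eo(G)=P_d^{\,n}e^{b(G)}$ and $\et(G)=((d-1)!!)^ne^{-a(G)}$.
\end{proof}

\begin{remark}
{\em
The girth hypothesis cannot be dropped. For large square tori, Lieb's solution \cite{Lieb} gives $\eo(G)^{1/n}\to(4/3)^{3/2}$, so $b/n\to0.0260\ldots$. The spanning tree entropy of the square lattice is $1.16624\ldots$, so $\Phi/2n\to0.0250\ldots$. Thus the correction of \cite{IMZ} need not be exact on a fixed lattice. Theorem \ref{thm.main1} shows that its relative error on any $d$-regular graph is bounded by a function of $d$ and the girth which tends to zero with growing girth.
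}
\end{remark}

\end{document}
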